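\documentclass[10pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inv}{^{-1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[The refined Brou\'e conjecture]{The refined Brou\'e conjecture: $p$-solvable groups, inertial blocks, and a reduction theorem}
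\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Kessar--Linckelmann refinement of Brou\'e's abelian defect group conjecture, which asks for a splendid Rickard equivalence without any splitting assumption, for all $p$-solvable groups. More generally, we prove it for all inertial blocks, and for all groups whose composition factors have cyclic or Klein four Sylow $p$-subgroups. The main tool is a criterion which recovers such an equivalence from a complex on which only the defect group acts on the right. It also reduces an automorphism-stable form of the conjecture, for arbitrary blocks, to extensions of quasisimple groups by abelian $p$-groups.
\end{abstract}

\maketitle

Brou\'e's conjecture, in the form given to it by Rickard \cite{R96}, says that a block with abelian defect group is splendidly Rickard equivalent to its Brauer correspondent, provided that the coefficient ring is large enough. Kessar and Linckelmann \cite{KL18} proposed that the proviso can be dropped, so that the equivalence already exists over $\F_p$ and $\mathbb{Z}_p$. This \textit{refined conjecture} is known for cyclic and Klein four defect groups \cite{KL18,H23}, and for several families of groups, among them the symmetric groups \cite{CR08}, the alternating groups \cite{H24} and $\mathrm{SL}_2(p^n)$ \cite{HLZ23}.

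For $p$-solvable groups, the original conjecture is a theorem of Harris and Linckelmann \cite{HL00}, but only parts of the refined one have been available. Building on work of Boltje and Y\i lmaz \cite{BY22}, Miller \cite[Theorem 1]{M24a} proved it for $p$-nilpotent groups with abelian Sylow $p$-subgroups. In \cite{M24b} he treated groups $G=O_{p',p,p'}(G)$ with abelian Sylow $p$-subgroups, for blocks lying over a $G$-stable block of $\Fbar O_{p'}(G)$, and left the general $p$-solvable case open. We settle that case and extend it in two directions. Recall that a Morita equivalence between blocks is \textit{basic} if its bimodule has an endopermutation source, and that a block over $\Fbar$ is \textit{inertial} if it is basically Morita equivalent to a block with a normal defect group \cite{P11}.

\begin{theorem}\label{thm:main}
Let $\calO$ be a field of characteristic $p$, or a complete discrete valuation ring with residue field of characteristic $p$. Let $G$ be a finite group and $b$ a block of $\calO G$ with abelian defect group $P$. Assume one of the following.
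\begin{enumerate}
\item $G$ is $p$-solvable.
\item The blocks of $\Fbar G$ into which the reduction of $b$ decomposes are inertial.
\item Every composition factor of $G$ has cyclic or Klein four Sylow $p$-subgroups.
\end{enumerate}
Then there is a splendid Rickard equivalence, with relatively $\Delta P$-projective terms, between $\calO Gb$ and its Brauer correspondent in $\calO N_G(P)$.
\end{theorem}

Part (b) applies to all nilpotent blocks with abelian defect group \cite{P88}. By recent work of Jiang, Zhang and Zhou \cite[Theorem 1.1]{JZZ26}, it also applies to all blocks with abelian defect group and a single simple module over $\Fbar$. Our proofs of (a) and (b) do not use the classification of finite simple groups; the proof of (c) does.

The descent theorem \cite[Theorem 2]{M24a} requires a Rickard complex which is Galois stable as a complex of bimodules. We show that one may forget the action of $N_G(P)$ and remember only that of $P$. Let $k$ be a finite subfield of $\Fbar$, or $\Fbar$ itself. If $T$ is a complex with a right action of $P$ and $\alpha\in\Aut(P)$, then the \textit{twist} $T_\alpha$ is $T$ with $u\in P$ acting as $\alpha(u)$. Write $\langle T\rangle$ for the class of complexes homotopy equivalent to direct summands of finite direct sums of twists of $T$. Call a complex of $(kP,kP)$-bimodules \textit{normal} if it is homotopy equivalent to a direct sum of twists $kP_\alpha$, placed in degree $0$. The model is the group algebra of a group in which $P$ is normal.

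A \textit{frame} for a block $b$ of $kG$ with abelian defect group $P$ is a noncontractible bounded complex $T$ of $p$-permutation $(kGb,kP)$-bimodules, projective on each side, such that $T^*\otimes_{kG}T$ is normal.

\begin{theorem}\label{thm:criterion}
Let $b$ be a block of $kG$ with abelian defect group $P$, and let $\bar b$ be a block of $\Fbar G$ with $b\bar b\neq0$. The following are equivalent.
\begin{enumerate}
\item There is a splendid Rickard equivalence, with relatively $\Delta P$-projective terms, between $kGb$ and its Brauer correspondent.
\item The block $b$ has a frame.
\item The block $\bar b$ has a frame $T$ such that ${}^\sigma T\in\langle T\rangle$ for all $\sigma\in\Gal(\Fbar/k)$ fixing $\bar b$.
\end{enumerate}
\end{theorem}

Frames can be induced from normal subgroups without comparing any $2$-cocycles, and this leads to a reduction theorem. For a block $b$ of $\Fbar G$, let $\calA(G,b)$ be its stabilizer in $\Aut(G)\times\Gal(\Fbar/\F_p)$. For $a=(\gamma,\sigma)\in\calA(G,b)$, let ${}^aT$ be the transport of $T$ along the ring automorphism $(\gamma,\id_P,\sigma)$ of $\Fbar[G\times P]$. A frame $T$ is \textit{stable} if ${}^aT\in\langle T\rangle$ for all $a\in\calA(G,b)$.

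\begin{theorem}\label{thm:reduction}
Let $G$ be a finite group. Consider the groups $L\rtimes D$ in which $D$ is an abelian $p$-group, $L$ is quasisimple, and $L/Z(L)$ is a section of $G$ of order divisible by $p$. Suppose that, for each of them, every block of $\Fbar[L\rtimes D]$ with an abelian defect group containing $D$ has a stable frame.

Then every block of $\Fbar G$ with abelian defect group has a stable frame, and the conclusion of Theorem \ref{thm:main} holds for every block of $\calO G$ with abelian defect group.
\end{theorem}

For principal blocks over large fields, Brou\'e's conjecture was reduced to simple groups by Marcus \cite{Ma96}, and Zhou \cite{Z14} gave a reduction which uses stability of the complexes in place of their extendibility. We know of no earlier reduction of this kind for arbitrary blocks, even over $\Fbar$. The group-theoretic steps of our proof follow a familiar pattern, and are closest to those used for inertiality in \cite{JZZ26,ZZ26}. We do not prove the refined conjecture in full: we verify the hypothesis of Theorem \ref{thm:reduction} only as far as Theorem \ref{thm:main}(c) requires.

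\medskip
\textbf{Notation and conventions.}
Modules are finitely generated, complexes are bounded, and blocks are primitive central idempotents. We write $\simeq$ for homotopy equivalence and $M\mid N$ if $M$ is isomorphic to a direct summand of $N$. The Krull--Schmidt theorem holds for complexes and in the homotopy category $K^b$. A complex of bimodules over group algebras is \textit{splendid} if its terms are $p$-permutation modules which are projective on each side. If $P$ is a subgroup of both groups, a splendid complex is \textit{diagonal} if its terms are relatively $\Delta P$-projective. A \textit{splendid Rickard equivalence} between block algebras $A$ and $B$ is a splendid complex $X$ with $X^*\otimes_AX\simeq B$ and $X\otimes_BX^*\simeq A$.

For complexes, $\Hom_A$ and $\End_A$ denote total Hom complexes. Maps of left modules are written on the right. Thus for a splendid complex $X$ of $(A,B)$-bimodules, $\End_A(X)\cong X^*\otimes_AX$ is a complex of $(B,B)$-bimodules, and right multiplication is an algebra homomorphism $B\to H_0(\End_A(X))$.

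Unless otherwise stated, $b$ is a block of $kG$ with abelian defect group $P$, $H=N_G(P)$, and $c=\Br_P(b)$ is the Brauer correspondent. The blocks of $kC_G(P)c$ are permuted transitively by $H$, and each has a unique simple module. Direct summands of normal complexes are normal. Hence if $T$ is a frame, $\Hom_{kG}(T',T'')$ is normal for all $T',T''\in\langle T\rangle$, and every noncontractible splendid member of $\langle T\rangle$ is a frame.

We use the standard facts on covering blocks \cite[Chapter 9]{N98}. In particular, over $\Fbar$, if $b$ covers a $G$-stable block $f$ of $N\trianglelefteq G$, then $P\cap N$ is a defect group of $f$; if moreover $G/N$ is a $p$-group, then $b=f$ and $G=NP$.

\medskip
\textbf{From frames to equivalences.}
We begin with a way of cutting a Rickard equivalence out of a larger complex. The argument goes back to \cite{R96}.

\begin{lemma}\label{lem:summand}
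Let $A$ and $B$ be block algebras over $k$, let $W$ be a splendid complex of $(A,B)$-bimodules, and set $C=H_0(\End_A(W))$. Suppose that $\End_A(W)\simeq C$ as complexes of $(B,B)$-bimodules. Then the endomorphism ring of $W$ in the homotopy category of bimodules is the centralizer $C^B$. If $\varepsilon\in C^B$ is an idempotent for which $B\to\varepsilon C\varepsilon$ is bijective, then the corresponding summand $X$ of $W$ is a splendid Rickard equivalence.
\end{lemma}
\begin{proof}
The first claim follows by applying the additive functor $(-)^B$ to $\End_A(W)\simeq C$. The complex $\End_A(X)$ is a summand of $\End_A(W)$, so it is homotopy equivalent to its homology $\varepsilon C\varepsilon$. Hence the unit $B\to X^*\otimes_AX$ is a homotopy equivalence. It follows that the cone $N$ of the counit $X\otimes_BX^*\to A$ satisfies $X^*\otimes_AN\simeq0$. Since $A$ and $B$ are symmetric, $X^*\otimes_A-$ is also left adjoint to $X\otimes_B-$, so every map $N\to X\otimes_BX^*[1]$ is null-homotopic. Thus $A\simeq(X\otimes_BX^*)\oplus N$. The first summand is not contractible and $A$ is an indecomposable bimodule, so $N\simeq0$.
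\end{proof}

Let $T$ be a splendid complex of $(kG,kP)$-bimodules, where for the moment $G$ is any finite group and $P$ any abelian $p$-group. For $Q\leq P$ and an injective homomorphism $\phi\colon Q\to G$, set $\Delta_\phi=\{(\phi(u),u):u\in Q\}$. All vertices of summands of terms of $T$ have this form. The Brauer construction $T(\phi):=T(\Delta_\phi)$ is a splendid complex of $(kC_G(\phi(Q)),kP)$-bimodules. For $\alpha\in\Aut(Q)$, a $\Delta_\alpha$-fixed element of $\End_{kG}(T)$ induces maps $T(\phi)\to T(\phi\alpha)$, and this gives the standard isomorphism of complexes of $(kP,kP)$-bimodules
\begin{equation}\label{eq:brauer}
\End_{kG}(T)(\Delta_\alpha)\cong\bigoplus_\phi\Hom_{kC_G(\phi(Q))}\big(T(\phi),T(\phi\alpha)\big),
\end{equation}
where $\phi$ runs over the injections $Q\to G$ up to $G$-conjugacy. Indeed, by naturality and additivity it suffices to check this for $\Hom_{kG}(kX,kY)$, with $X$ and $Y$ bifree bisets. That space has the permutation basis $G\backslash(X\times Y)$, and the orbit of $(x,y)$ is $\Delta_\alpha$-fixed exactly when $x\in X^{\Delta_\phi}$ and $y\in Y^{\Delta_{\phi\alpha}}$ for some $\phi$, which is then determined by $x$.

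Since $kP_\alpha(\Delta_\alpha)\neq0$, formula \eqref{eq:brauer} has the following consequence.
\begin{itemize}
\item[$(*)$] If $T$ is not acyclic and $\End_{kG}(T)$ is normal, then $T(\psi)$ is not acyclic for some injection $\psi\colon P\to G$.
\end{itemize}
A frame is never acyclic, since its endomorphism ring in $K^b$ is $H_0(\End_{kG}(T))^{\Delta P}$. Formula \eqref{eq:brauer} also shows that if $T$ is a diagonal frame and $kP_\alpha\mid H_0(\End_{kG}(T))$, then $\alpha$ is induced by an element of $H$.

\begin{lemma}\label{lem:diagonal}
Let $T$ be an indecomposable frame for $b$. Then some twist of $T$ is diagonal. If $T$ is diagonal, then $T(\Delta P)$ is homotopy equivalent, as a complex of left modules, to a shift of an indecomposable projective $kC_G(P)c$-module.
\end{lemma}
\begin{proof}
Set $C=H_0(\End_{kG}(T))$. The algebra $C^{\Delta P}$ is local. By \eqref{eq:brauer}, its quotient $C(\Delta P)$ is the product of the endomorphism rings in $K^b$ of the complexes of left modules $T(\phi)$, for $\phi\colon P\to G$. Together with $(*)$, this shows that $T(\phi)$ fails to be acyclic for exactly one conjugacy class of such $\phi$, and that for this class it is indecomposable in $K^b$. As $\Br_{\phi(P)}(b)\neq0$, the group $\phi(P)$ is conjugate to $P$. After twisting $T$ we may therefore take $\phi$ to be the inclusion. No twist is needed if $T$ is diagonal.

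By \eqref{eq:brauer}, the complex $T(\Delta P)$ of projective $kC_G(P)c$-modules has no maps in $K^b$ to its nonzero shifts. Remove its contractible summands, so that it lies in one block and its differentials are radical maps. This block has a unique indecomposable projective module, so there is a nonradical map from the highest term to the lowest. If these terms were in different degrees, it would define a nonzero map in $K^b$ to a nonzero shift. This proves the second statement.

It remains to see that the twisted complex $T$ is diagonal. Let $R=\Delta_\phi$, with $\phi\colon Q\to G$, be maximal under inclusion among the vertices of the indecomposable summands of its terms. If $U$ is such a summand, then $U(R)=0$ unless $R$ is a vertex of $U$, in which case $U(R)$ is an indecomposable projective module for $N_{G\times P}(R)/R$ which determines $U$. If $T(R)$ were acyclic, it would thus be contractible, and some component $U\to U'$ of a differential would induce an isomorphism $U(R)\to U'(R)\neq0$. That component would be an isomorphism and $T$ would have a contractible summand. So $T(\phi)$ is not acyclic.

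The complex $\End_{kC_G(\phi(Q))}(T(\phi))$ is a summand of $\End_{kG}(T)(\Delta Q)\simeq C(\Delta Q)$, and hence is normal. By $(*)$, there is $\psi\colon P\to C_G(\phi(Q))$ such that $T(\phi)(\psi)\cong T(\Delta_\phi\Delta_\psi)$ is nonzero. Maximality of $R$ gives $Q=P$. By the first paragraph, $R$ is conjugate to $\Delta P$.
\end{proof}

The next proposition is the main step. Its proof compares the endomorphism algebra of a frame with its extended Brauer quotient, in the sense of Puig and Zhou \cite{PZ07}, using the lifting argument of K\"ulshammer, Okuyama and Watanabe \cite{KOW00}.

\begin{prop}\label{prop:frame}
If $b$ has a frame $T$, then there is a diagonal splendid Rickard equivalence between $kGb$ and $kHc$. Moreover, $T$ generates the homotopy category of projective $kGb$-modules as a thick subcategory.
\end{prop}
\begin{proof}
Set $B=kHc$, and regard $E=H/C_G(P)$ as a subgroup of $\Aut(P)$. By Lemma \ref{lem:diagonal} we may assume that $T$ is indecomposable and diagonal and, after shifting, that $T(\Delta P)$ has its homology in degree $0$. If $\alpha\in E$ is induced by $h\in H$, then $T_\alpha$ is diagonal and $T_\alpha(\Delta P)=h\inv T(\Delta P)$. All indecomposable projective $kC_G(P)c$-modules are $H$-conjugate. Replacing $T$ by a direct sum of such twists, we may therefore assume that $T$ is diagonal and that $T(\Delta P)\simeq kC_G(P)c$ as complexes of left modules. Set $C=H_0(\End_{kG}(T))$. We claim that $C\cong B$ as interior $P$-algebras.

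Form the external direct sum $\tilde C=\bigoplus_{\alpha\in E}C^{\Delta_\alpha}$. It is an $E$-graded interior $P$-algebra, and summation is a homomorphism $\Sigma\colon\tilde C\to C$. Because $\End_{kG}(T)\simeq C$, we have $C^{\Delta_\alpha}=H_0(\End_{kG}(T)^{\Delta_\alpha})$. Hence $\tilde C$ acts on the right of the $E$-graded left $kH$-module
\[\bigoplus_{\alpha\in E}H_0(T(\alpha))\cong\Ind_{C_G(P)}^HH_0(T(\Delta P))\cong B.\]
This defines a graded algebra homomorphism $\pi\colon\tilde C\to\End_{kH}(B)=B$. It respects the images of $P$, since $\Delta P$ acts trivially on $T(\Delta P)$. By \eqref{eq:brauer}, its component of degree $\alpha$ is the Brauer map $C^{\Delta_\alpha}\to C(\Delta_\alpha)$ followed by an isomorphism onto the component of $B$ of degree $\alpha$.

Write $C=\bigoplus_{\beta\in E}C_{[\beta]}$, with $C_{[\beta]}$ a direct sum of copies of $kP_\beta$. Then $I=J(kP)C=CJ(kP)$ is a nilpotent ideal. The Brauer map at $\Delta_\alpha$ is bijective on $C_{[\alpha]}$. For $\beta\neq\alpha$ it vanishes on $C_{[\beta]}^{\Delta_\alpha}$, and this space lies in $I$, since all orbits of $\Delta_\alpha$ on the basis $P$ of $kP_\beta$ are nontrivial. Consequently $\pi$ is surjective, $\ker\pi$ is nilpotent, $\Sigma(\ker\pi)\subseteq I$, and $\pi$ has a $(kP,kP)$-bimodule section $\tau_0$ for which $\Sigma\tau_0$ is bijective.

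Since $P$ is a defect group of $c$, there is an element $\sum_ix_i\otimes y_i\in B\otimes_{kP}B$ which commutes with $B$ and satisfies $\sum_ix_iy_i=1$. Suppose that $\tau$ is a bimodule section of $\pi$ and that $\omega(x,y)=\tau(xy)-\tau(x)\tau(y)$ takes values in $(\ker\pi)^n$, where $n\geq1$. Then
\[x\mapsto\tau(x)+\sum_i\omega(x,x_i)\tau(y_i)\]
is a bimodule section which is multiplicative modulo $(\ker\pi)^{n+1}$. To see this, put $z=x_i$ in the identity $\omega(xy,z)+\omega(x,y)\tau(z)=\omega(x,yz)+\tau(x)\omega(y,z)$, multiply by $\tau(y_i)$ and sum over $i$. Starting from $\tau_0$, we reach a section $\tau$ which is a homomorphism of interior $P$-algebras. The map $\Sigma\tau\colon B\to C$ agrees with the bijection $\Sigma\tau_0$ modulo $J(kP)C$, so it is bijective by Nakayama's lemma. This proves the claim.

Now let $W=T\otimes_{kP}B$, a diagonal splendid complex. We have $\End_{kG}(W)\simeq B\otimes_{kP}C\otimes_{kP}B$, so Lemma \ref{lem:summand} applies. As a complex of left modules, $W$ is a direct sum of copies of $T$. The functor $H_0(\Hom_{kG}(T,-))$ therefore gives isomorphisms
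\[H_0(\End_{kG}(W))\cong\End_C(C\otimes_{kP}B)\cong\End_B(B\otimes_{kP}B),\]
compatible with right multiplication by $B$. Let $\varepsilon$ be the projection onto a bimodule summand $B$ of $B\otimes_{kP}B$. By Lemma \ref{lem:summand}, the corresponding summand $X$ of $W$ is a splendid Rickard equivalence. The last statement holds for $X$, hence for $W$, and hence for the original frame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $X$ is as in (a), then $\Res_{G\times P}X$ is a frame, because $kHc$ is a summand of the normal bimodule $kH$. So (a) implies (b), and the converse is Proposition \ref{prop:frame}. If $T$ is a frame for $b$, then the block components of $\Fbar\otimes_kT$ are Galois conjugate, so $\bar b(\Fbar\otimes_kT)$ is a frame as in (c).

Finally, let $T$ be as in (c); we may assume that $k$ is finite. Write $T=\Fbar\otimes_{k'}T_0$ for a finite extension $k'/k$, and regard $T_0$ as a complex of $(kGb,kP)$-bimodules. Then $\Fbar\otimes_kT_0$ is a direct sum of conjugates ${}^\sigma T$ with $\sigma\in\Gal(\Fbar/k)$. The complex $\Hom_{\Fbar G}({}^\sigma T,{}^\rho T)$ is zero unless $\sigma\inv\rho$ fixes $\bar b$, in which case it is normal by hypothesis. Thus $\Fbar\otimes_k\End_{kG}(T_0)$ is normal. By the Noether--Deuring theorem, $T_0$ is splendid and $\End_{kG}(T_0)$ is normal. So $T_0$ is a frame for $b$.
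\end{proof}

\begin{corollary}\label{cor:rings}
Let $\calO$ be as in Theorem \ref{thm:main}, and let $b$ be a block of $\calO G$ with abelian defect group. If some block of $\Fbar G$ occurring in the reduction of $b$ has a stable frame, then the conclusion of Theorem \ref{thm:main} holds for $b$.
\end{corollary}
\begin{proof}
The reduction of $b$ has its coefficients in a finite subfield $k$ of the residue field, and it is a block of $kG$ with the same defect groups. Apply Theorem \ref{thm:criterion} over $k$, extend scalars to the residue field, and lift the resulting equivalence to $\calO$ by \cite[Theorem 5.2]{R96}.
\end{proof}

\textbf{Stable frames.}
For the rest of the paper, $k=\Fbar$. Let $\calA(G,b)_P$ be the stabilizer of $P$ in $\calA(G,b)$. We say that an element $(\gamma,\sigma)$ of this group \textit{fixes} a frame if the transport of the frame along $(\gamma,\gamma|_P,\sigma)$ is homotopy equivalent to it. Inner automorphisms of $G$ act trivially on isomorphism classes, so by the Frattini argument a frame fixed by $\calA(G,b)_P$ is stable. Conversely, let $T$ be a stable frame. By Lemma \ref{lem:diagonal}, the direct sum of the indecomposable diagonal frames in $\langle T\rangle$, one from each isomorphism class, is a diagonal frame fixed by $\calA(G,b)_P$.

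The technique of lifting Morita equivalences to splendid Rickard equivalences by endosplit resolutions is due to Rickard \cite[\S7]{R96}; see also \cite{HL00} and \cite[\S9.11]{L18}. We need to know that the lift can be chosen canonically. Recall that an \textit{endosplit $p$-permutation resolution} of a module $V$ is a complex $Y$ of $p$-permutation modules whose homology is $V$, in degree $0$, and for which $Y^*\otimes_kY\simeq V^*\otimes_kV$. Such complexes are closed under tensor products, duals and direct summands, and $H_0$ identifies the endomorphism ring of $Y$ in $K^b$ with that of $V$.

Let $V$ be an indecomposable endopermutation $kP$-module with vertex $P$. By Dade's classification for abelian $P$ \cite{D78}, we have $V\mid\bigotimes_{Q<P}\Omega^{n_Q}_{P/Q}(k)$ for a unique family of integers $n_Q$ such that $n_Q\in\{0,1\}$ if $P/Q$ is cyclic and $n_Q=0$ if $|P/Q|=2$. The augmentation $k[P/Q]\to k$, in degrees $0$ and $-1$, is an endosplit $p$-permutation resolution of $\Omega_{P/Q}(k)$. Let $Y_V$ be the indecomposable summand with homology $V$ of
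\[\bigotimes_{Q<P}\big(k[P/Q]\to k\big)^{\otimes n_Q},\]
where negative powers are powers of the dual. By uniqueness of the $n_Q$, the assignment $V\mapsto Y_V$ commutes with transport along group isomorphisms and field automorphisms.

Let $M$ be a $(kGb,kG'b')$-bimodule inducing a basic Morita equivalence. We use the following theorem of Puig \cite[\S7]{P99}, \cite[Theorem 9.11.2]{L18}. One can identify $P$ with a defect group of $b'$, and choose source idempotents $i\in(kGb)^P$ and $j\in(kG'b')^P$ defining the same fusion system on $P$, in such a way that $M$ has vertex $\Delta P$ and $M\mid\Phi(V)$. Here $V$ is an indecomposable fusion-stable endopermutation $kP$-module with vertex $P$, and
\[\Phi(U)=kGi\otimes_{kP}U^\Delta\otimes_{kP}jkG',\qquad U^\Delta=\Ind_{\Delta P}^{P\times P}U.\]
Let $E_0\leq\Aut(P)$ be the common inertial quotient. For $\alpha\in E_0$ we have $(kGi)_\alpha\cong kGi$ and $\Res_\alpha V\cong V$, hence also $\Res_\alpha Y_V\cong Y_V$. Since $P$ is abelian, the $(kP,kP)$-bimodules $ikGi$ and $jkG'j$ are direct sums of modules $\Ind_{\Delta_\phi}^{P\times P}k$, where $\phi\colon Q\to P$ is a restriction of an element of $E_0$ \cite[Theorem 8.7.1]{L18}.

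\begin{lemma}\label{lem:lift}
Keep this notation.
\begin{enumerate}
\item The summand $\tilde M$ of $\Phi(Y_V)$ with homology $M$ is a splendid Rickard equivalence, and up to homotopy it depends only on $M$.
\item Suppose that for every $(\gamma,\sigma)\in\calA(G,b)$ there is $\gamma'\in\Aut(G')$ with ${}^{(\gamma,\gamma',\sigma)}M\cong M$. If $b'$ has a stable frame, then so does $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\phi$ as above,
\[(Y_V^\Delta)^*\otimes_{kP}\Ind_{\Delta_\phi}^{P\times P}k\otimes_{kP}Y_V^\Delta\cong\Ind_{\Delta_\phi}^{P\times P}(\Res_\phi Y_V^*\otimes_k\Res_QY_V).\]
As $\Res_\phi Y_V\cong\Res_QY_V$, this complex is homotopy equivalent to a module in degree $0$. So the same holds for the complex of $(kG'b',kG'b')$-bimodules $\End_{kG}(\Phi(Y_V))$. As complexes of left modules $\Phi(Y_V)\simeq\Phi(V)$, since $\Phi$ is exact and takes values in projective left modules. By Lemma \ref{lem:summand}, $H_0$ identifies the endomorphism ring of $\Phi(Y_V)$ in $K^b$ with that of $\Phi(V)$. Thus $\tilde M$ exists, is unique up to homotopy, and is a splendid Rickard equivalence.

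We check that $\Phi(Y_V)$ is independent of the choices. The defect pointed groups of a block are conjugate, so we may fix both defect groups and both source idempotents. Only $V$ and the identification of the defect groups can then vary. Since $M\mid kGi\otimes_{kP}iMj\otimes_{kP}jkG'$, the bimodule $iMj$ has an indecomposable summand with a vertex of order $|P|$. Every such summand of $i\Phi(V)j$ is isomorphic to $kP_\alpha\otimes_{kP}V^\Delta$ for some $\alpha\in E_0$. Its vertex and source determine the identification up to $E_0$, and they determine $V$. As $kGi$ and $Y_V$ are $E_0$-stable, (a) follows.

For (b), let $T'$ be a stable frame for $b'$. Then $T=\tilde M\otimes_{kG'}T'$ is a frame, since $\End_{kG}(T)\simeq\End_{kG'}(T')$. By (a) we have ${}^{(\gamma,\gamma',\sigma)}\tilde M\simeq\tilde M$, and so ${}^{(\gamma,\sigma)}T\simeq\tilde M\otimes_{kG'}{}^{(\gamma',\sigma)}T'\in\langle T\rangle$.
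\end{proof}

It suffices to check the hypothesis of (b) modulo inner automorphisms of $G$. When $b'$ has a normal defect group, it is not needed at all.

\begin{prop}\label{prop:inertial}
Every inertial block with abelian defect group has a stable frame.
\end{prop}
\begin{proof}
Keep the notation above, with $P$ normal in $G'$, and let $T=\tilde Mj$. Then $\End_{kG}(T)\simeq jkG'j$ is a direct sum of bimodules $kP_\alpha$ with $\alpha\in E_0$. So $T$ is a frame, and it is indecomposable in $K^b$ because $(jkG'j)^P$ is local. We show that $T$ is determined by $P$ and the point of $P$ containing $i$.

First, $T$ is a summand of $\Phi(Y_V)j$, which is a direct sum of copies of the diagonal complex $U=kGi\otimes_{kP}Y_V^\Delta$. We have $U(\Delta P)\cong kC_G(P)\Br_P(i)\otimes_kY_V(P)$. The total homology of $Y_V(P)$ is one-dimensional, as $\End_k(V)(P)\cong k$. Hence the total homology of $U(\Delta P)$ is indecomposable. By Lemma \ref{lem:diagonal}, $T$ is homotopy equivalent to the unique indecomposable summand of $U$ whose Brauer construction at $\Delta P$ is not acyclic.

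Second, $V$ is determined by $(P,i)$. A simple $kGb$-module $S$ has vertex $P$ by Kn\"orr's theorem \cite{K79}, and $S\mid kGi\otimes_{kP}iS$. So the $kP$-module $iS$ has an indecomposable summand with vertex $P$. Now $S\cong M\otimes_{kG'}S'$ for a simple module $S'$, on which $P$ acts trivially. Thus $iS$ is a summand of a direct sum of copies of $ikGi\otimes_{kP}V$, and every indecomposable summand of this module with vertex $P$ is isomorphic to $V$.

Modulo inner automorphisms, every element of $\calA(G,b)$ fixes $P$ and the point containing $i$. By what we have shown, it then fixes $T$. So $T$ is stable.
\end{proof}

We need two more operations on frames. Both commute with transport of structure.

\begin{lemma}\label{lem:down}
Let $T$ be a diagonal frame for $b$.
\begin{enumerate}
\item Suppose that $N\trianglelefteq G$ has $p$-power index and that $b$ is also a block of $kN$. Set $Q=P\cap N$. Then $\Res_{N\times Q}T$ is a diagonal frame for $kNb$.
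\item Suppose that $Z\leq Z(G)$ and that the image $\bar b$ of $b$ in $k[G/Z]$ is nonzero. Set $Z_p=Z\cap P$. Then $T(\Delta Z_p)\otimes_{kZ_p}k$ is a diagonal frame for the block $\bar b$, which has defect group $PZ/Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), regard $T$ as a complex of $k[G\times Q]$-modules. Its terms are relatively $\Delta Q$-projective, and $\End_{kN}(T)\cong\Hom_{kG}(k[G/N]\otimes_kT,T)$. A composition series of $k[G/N]$ has trivial factors and splits over $N$. It therefore induces a termwise split filtration of $k[G/N]\otimes_kT$ with factors $T$. The maps $T\to T[1]$ in $K^b$ form the group $H_{-1}(\End_{kG}(T)^{\Delta Q})=0$, so $k[G/N]\otimes_kT\simeq T^{\oplus|G:N|}$. Thus $\End_{kN}(T)$ is homotopy equivalent to a direct sum of restrictions of bimodules $kP_\alpha$. Each $\alpha$ is induced by $H$ and so preserves $Q$, whence these restrictions are normal. The restricted complex is not acyclic, and it is diagonal because $G=NP$.

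For (b), the $p'$-part of $Z$ acts trivially on $kGb$, so we may assume that $Z=Z_p$. The terms of $T'=T(\Delta Z)$ are summands of direct sums of bimodules $kG\otimes_{kQ}kP$ with $Z\leq Q\leq P$. Hence $\bar T=T'\otimes_{kZ}k$ is a diagonal splendid complex of $(k[G/Z],k[P/Z])$-bimodules. Write $\End_{kG}(T)\simeq\bigoplus kP_\alpha$. Each $\alpha$ is the identity on $Z$, so \eqref{eq:brauer} gives $\End_{kG}(T')\simeq\bigoplus kP_\alpha$. Since $T'$ is projective on the left,
\[\End_{k[G/Z]}(\bar T)\cong\End_{kG}(T')\otimes_{kZ}k\simeq\bigoplus k[P/Z]_\alpha,\]
which is normal and not contractible.
\end{proof}

\textbf{The reduction.}
Suppose that the first conclusion of Theorem \ref{thm:reduction} fails for some group. Among all groups satisfying the hypothesis of that theorem, choose a group $G$ with a block $b$, with abelian defect group $P$ and without a stable frame, such that $(|G:Z(G)|,|G|)$ is lexicographically least. The hypothesis passes to subgroups, quotients and central extensions, and proper subgroups of $G$ are smaller in this order. Write $\calA=\calA(G,b)$, and call a subgroup of $G$ \textit{invariant} if $\calA$ preserves it. Invariant subgroups are normal.

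\begin{proof}[Proof of Theorem \ref{thm:reduction}]
By Corollary \ref{cor:rings}, it suffices to derive a contradiction.

\smallskip
\textit{Step 1. For every invariant subgroup $N$, the block $b$ covers a unique block $b_N$ of $kN$.}

Let $f$ be a block of $kN$ covered by $b$, and let $G'$ be its stabilizer in $G$. By the Fong--Reynolds theorem, $b'=bf$ is a block of $kG'$ and the $p$-permutation bimodule $kGb'$ induces a Morita equivalence between $kGb$ and $kG'b'$. Modulo inner automorphisms, every element of $\calA$ fixes $f$, and then it preserves $G'$ and this bimodule. By Lemma \ref{lem:lift}(b) and minimality, $G'=G$.

In particular, $b_N$ is fixed by $\calA$ and has defect group $P\cap N$.

\smallskip
\textit{Step 2. No proper invariant subgroup contains $P$. In particular, $O_p(G)\leq Z(G)$.}

Suppose that $N$ is such a subgroup. By minimality, $b_N$ has a stable frame $T'$. The complex
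\[\End_{kG}(kG\otimes_{kN}T')\cong\bigoplus_{g\in G/N}\Hom_{kN}(T',{}^gT')\]
is normal, since ${}^gT'\in\langle T'\rangle$. The summand $T=kGb\otimes_{kN}T'$ is not acyclic, by the last statement of Proposition \ref{prop:frame} and because $bb_N\neq0$. So $T$ is a frame. It is stable since $T'$ is, a contradiction. For the second statement, note that $O_p(G)\leq P$, so that $C_G(O_p(G))$ is an invariant subgroup containing $P$.

\smallskip
\textit{Step 3. If $K$ is invariant and $P\cap K\leq Z(G)\leq K$, then $K=Z(G)$.}

Set $Z=P\cap K=O_p(G)$, $f=b_K$ and $S=kKf$. The block $f$ has the central defect group $Z$, so it is nilpotent and $S$ is a matrix algebra over $kZ$. Hence $kGf\cong S\otimes_{kZ}C$, where $C$ is the centralizer of $S$ in $kGf$. The algebra $C$ is graded by $G/K$, with identity component $kZ$, and $\calA$ acts on it.

Let $D_\delta$ be a defect pointed group of $G_{\{f\}}$ on $kK$, and let $i\in\delta$. The theorem of K\"ulshammer and Puig \cite[Theorems 1.8 and 1.12]{KP90} (see also \cite[\S3]{PZ12}) provides an extension $G_0$ of $G/K$ by $Z=D\cap K$ having $D$ as a Sylow $p$-subgroup, a twisted group algebra $k_\theta G_0$, an endopermutation $kD$-module $V$ of dimension $m$ prime to $p$, and an isomorphism of $G/K$-graded interior $D$-algebras
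\[ikGi\cong\End_k(V)\otimes_kk_\theta G_0.\]
The identity component is $iSi\cong\End_k(V)\otimes_kkZ$, and $kZ$ is central. Multiplication by $i$ identifies $C$ with the centralizer of $iSi$, which is $k_\theta G_0$. Let $\hat G\leq C^\times$ be the corresponding central extension of $G_0$ by $k^\times$. For $u\in D$ we have $ui=s_u\hat u$, where $s_u\in\End_k(V)$ has determinant $1$ and $u\mapsto\hat u$ is an embedding $D\to\hat G$.

We claim that every $a=(\gamma,\sigma)\in\calA$ preserves $\hat G$. An element $g\in G$ does so, since $gf\in S^\times\hat G$. We may thus assume that $a$ fixes $D_\delta$. Composing $a$ with conjugation by a unit of $S^D$, we obtain a ring automorphism $a'$ of $kGf$ which preserves $S$, fixes $i$, and agrees with $a$ on $C$ and on $Df$. For $u\in D$, comparing degrees gives ${}^a\hat u=r\widehat{\gamma(u)}$ with $r\in(kZ)^\times$. Applying $a'$ to $ui=s_u\hat u$ then gives $s_{\gamma(u)}=r\,a'(s_u)$. Ring automorphisms of the matrix algebra $iSi$ over the local ring $kZ$ preserve the elements of determinant $1$. Hence $r^m=1$, and so $r\in k^\times$. Now let $U$ be the group of homogeneous units of $C$. The groups $\hat G/k^\times Z$ and ${}^a\hat G/k^\times Z$ are both complements in $U/k^\times Z$ to the central $p$-subgroup $(kZ)^\times/k^\times Z$. They differ by a homomorphism from $G/K$ to this $p$-group. We have just seen that it is trivial on the Sylow subgroup $DK/K$, so it is trivial. This proves the claim.

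Let $G'\leq\hat G$ be generated by the elements of order dividing $|G_0|$. As $k^\times$ is divisible and locally finite, $G'$ is a finite group mapping onto $G_0$. It contains the image of $D$, and $C$ is a direct factor of $kG'$. Each $a=(\gamma,\sigma)$ restricts to an automorphism $\gamma'$ of $G'$ and acts on $C$ as $(\gamma',\sigma)$. Let $e\in\End_k(V)$ be a primitive idempotent; it is also primitive in $S$. The $(kGf,C)$-bimodule $M=kGe$ induces a Morita equivalence, and ${}^{(\gamma,\gamma',\sigma)}M\cong M$ because ${}^ae$ is $S^\times$-conjugate to $e$. Since $D_\delta$ is a defect pointed group, $M\mid kGi\otimes_{kD}iM$. Also $iM\cong V\otimes_kC$ is a summand of $\Ind_{\Delta D}^{D\times G'}V$. Hence $M\mid\Ind_{\Delta D}^{G\times G'}V$, and $bM$ is a basic Morita equivalence to which Lemma \ref{lem:lift}(b) applies. Finally, $G'$ is a central extension of $G/K$. By minimality, $K=Z(G)$.

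\smallskip
\textit{Step 4. Let $L_1,\dots,L_t$ be the components of $G$ and $L=L_1\cdots L_t$. Then $t\geq1$, each $L_i$ is normal in $G$, and $G=NP$, where $N/L=O_{p'}(G/L)$.}

By Steps 2 and 3, the Fitting subgroup of $G$ is $Z(G)$. In particular $Z(L_i)\leq Z(G)$. If $t=0$, then $G$ is abelian, contrary to Proposition \ref{prop:inertial}. As $L$ is a central product, $b_L=f_1\cdots f_t$ for blocks $f_i$ of $kL_i$ with defect groups $Q_i=P\cap L_i$, and $P\cap L=Q_1\cdots Q_t$. The components $L_i$ for which $Q_i$ is central generate, together with $Z(G)$, a subgroup $K$ as in Step 3. So no $Q_i$ is central. Distinct components intersect centrally and $P$ centralizes $Q_i$, so $P$ normalizes every $L_i$. By Step 2, so does $G$.

It follows that $G/Z(G)L$ embeds in $\prod_i\Out(L_i)$, and $G/L$ is solvable by the Schreier conjecture. Take an invariant series from $L$ to $G$ whose factors are $p$-groups or $p'$-groups. By Step 1, $P$ covers each factor which is a $p$-group. Hence $PL/L$ is an abelian Sylow $p$-subgroup of $G/L$, and $G/L$ has $p$-length at most one. The subgroup $NP$ is therefore invariant, and it equals $G$ by Step 2.

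\smallskip
\textit{Step 5. We have $G=LP$.}

Set $G'=LP$ and $B=kLb_L$. The idempotent $b_L$ is a block of $kG'$, whose defect groups have order $|P|$. Since $\Br_P(b_L)\neq0$, the group $P$ is one of them. We first show that $P$ acts on $B$ by inner automorphisms (compare \cite{KK96}). Write $b_L=\tr_P^{G'}(y)$. As $G'/L$ is abelian, conjugation preserves the components of the $G'/L$-grading, so we may take $y\in B^P$. For $u\in P$, the element $z=\tr_P^{G'}(uy)$ is central in $kG'b_L$ and lies in $uB$. The image of $\Br_P(z)=\tr_P^{N_{G'}(P)}(u\Br_P(y))$ in $k[C_{G'}(P)/P]$ equals that of $\Br_P(b_L)$, which is a nonzero idempotent. So $z$ is a unit of the local ring $Z(kG'b_L)$, and $u$ acts on $B$ as $uz\inv\in B^\times$ does. The elements of $G$ acting on $B$ by inner automorphisms form an invariant subgroup, which is $G$ by Step 2.

We now argue as in \cite{Ku90}. The homogeneous units of the centralizer of $B$ in $kNb_L$ form a central extension of the $p'$-group $N/L$ by $Z(B)^\times=k^\times\times(1+J(Z(B)))$. Its elements of $p'$-order form a subgroup, an extension of $N/L$ by $k^\times$. They span an $\calA$-stable twisted group algebra $C$ of $N/L$, and multiplication gives $kNb_L\cong C\otimes_kB$. Thus $b=b_N$ is a block of the semisimple algebra $C$, say $S=Cb\cong\End_k(V)$. The action of the $p$-group $G'/L$ on $S$ lifts uniquely to a homomorphism $x\mapsto s_x$ into $S^\times$. This group permutes the one-dimensional homogeneous components of $C$, so it stabilizes a basis of $C$, and $V$ is an endopermutation $k[G'/L]$-module. The algebra homomorphism
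\[S\otimes_kkG'b_L\to kGb,\qquad w\otimes xb_L\mapsto ws_x\inv x\quad(x\in G'),\]
is an isomorphism, since both sides are crossed products for $G'/L\cong G/N$ and it is bijective on the identity components. It commutes with the action of $\calA_P$.

Consequently $M=V\otimes_kkG'b_L$ induces a Morita equivalence between $kGb$ and $kG'b_L$, and its isomorphism class is fixed by $\calA_P$. Its restriction to $G'\times G'$ is a summand of $\Ind_{\Delta G'}^{G'\times G'}V$, and $|G:G'|$ is prime to $p$. So $M$ has an endopermutation source. By Lemma \ref{lem:lift}(b) and minimality, $G'=G$.

\smallskip
\textit{Step 6. The contradiction.}

Form the groups $G_i=L_i\rtimes P$. The idempotent $f_i$ is a block of $kG_i$. It has the abelian defect group $Q_i\times P$, since this subgroup has the right order and $\Br_{Q_i\times P}(f_i)=\Br_P(f_i)\neq0$. As $Q_i$ is not central, $p$ divides $|L_i/Z(L_i)|$, so this block has a stable frame by hypothesis. The group $\calA_P$ permutes the triples $(G_i,f_i,Q_i\times P)$. For one $i$ in each orbit, choose a diagonal frame $T_i$ fixed by the stabilizer of $i$, and transport it to the other members of the orbit. Then $T_1\otimes_k\cdots\otimes_kT_t$ is a diagonal frame, fixed by $\calA_P$, for the block $f=f_1\otimes\cdots\otimes f_t$ of $G_1\times\cdots\times G_t$.

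Embedding $P$ diagonally gives a normal subgroup $G^\circ=(L_1\times\cdots\times L_t)\rtimes P$ of $p$-power index, of which $f$ is also a block. Multiplication is an $\calA_P$-equivariant surjection $G^\circ\to G$. It sends $f$ to $b_L=b$, and the defect group $Q_1\times\cdots\times Q_t\times P$ onto $P$. Its kernel is central. Indeed, an element $(x_1,\dots,x_t;u)$ of the kernel acts trivially on each $L_i$; moreover $u\in Q_1\cdots Q_t$, so each $x_i$ lies in $Q_iZ(L_i)$ and commutes with $P$. Applying both parts of Lemma \ref{lem:down}, we obtain a frame for $b$ which is fixed by $\calA_P$, and hence is stable. This is a contradiction.
\end{proof}

\textbf{Cyclic and Klein four Sylow subgroups.}
It remains to check the hypothesis of Theorem \ref{thm:reduction} for the groups in Theorem \ref{thm:main}(c). The equivalences used here are those of Rouquier and Rickard, whose behavior under field automorphisms was studied in \cite{KL18} and \cite{H23}.

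\begin{prop}\label{prop:base}
Let $G=L\rtimes D$, where $L$ is quasisimple and $D$ is an abelian $p$-group. Suppose that $L/Z(L)$ has nontrivial cyclic or Klein four Sylow $p$-subgroups. Then every block $b$ of $kG$ with an abelian defect group $P\geq D$ has a stable frame.
\end{prop}
\begin{proof}
Since $G=LP$, the idempotent $b$ is a block of $kL$, with defect group $Q=P\cap L$. If $kLb$ is nilpotent, then so is $kGb$ by \cite[Proposition 6.5]{KP90}, and Proposition \ref{prop:inertial} applies. So we may assume that $Q\neq1$, and that $Q$ is not cyclic if $p=2$.

We claim that $Q$ is a Sylow $p$-subgroup of $L$, that $p\nmid|Z(L)|$, and that $D$ acts on $L$ by inner automorphisms. In the cyclic case, $p$ is odd by Burnside's transfer theorem, and $p\nmid|Z(L)|$ because cyclic groups have trivial Schur multiplier. Distinct cyclic Sylow $p$-subgroups of a simple group intersect trivially \cite{B85}, and the same then holds in $L$. A defect group is an intersection of two Sylow subgroups, so $Q$ is Sylow. By Gross \cite{G82}, for odd $p$, an automorphism of $p$-power order of a simple group which centralizes a nontrivial Sylow $p$-subgroup is inner. This proves the claim in the cyclic case. In the Klein four case, $L/Z(L)\cong\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod8$ \cite{GW65}. The abelian $2$-subgroups of $\mathrm{SL}_2(q)$ are cyclic, so $L$ is simple and $Q$ is Sylow. The Sylow $2$-subgroups of $\Aut(L)$ are dihedral of order $8$, so the image of the abelian group $P$ in $\Aut(L)$ is that of $Q$.

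It follows that $G=L\times O_p(G)$, with both factors characteristic. If $T$ is a stable frame for $kLb$, then $T\otimes_kkO_p(G)$ is one for $kGb$. We may thus assume that $G=L$ and $P=Q$.

Suppose that $X=(N\xrightarrow{d}M)$ is a two-term splendid Rickard equivalence between $kGb$ and $kHc$, and that $\calA(G,b)_P$ fixes the isomorphism classes of $M$ and $N$. Every map $X\to X[1]$ is null-homotopic, which says that the orbit of $d$ under $\Aut(N)\times\Aut(M)$ is open in the affine space $\Hom(N,M)$. The same applies to each transport of $X$, and two open orbits must coincide. Hence $\calA(G,b)_P$ fixes $X$ up to isomorphism, and $\Res_{G\times P}X$ is a stable frame.

Let $P$ be cyclic. Then $H$ is also the normalizer of the subgroup of order $p$ of $P$. We recall Rouquier's complex \cite{Ro98}; see also \cite[\S7]{KL18}. Let $M$ be the unique nonprojective indecomposable summand of $bkGc$. Writing $\mathcal P$ for projective covers, we have
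\[\mathcal P(M)\cong\bigoplus_S\mathcal P(M\otimes_{kH}S)\otimes_k\mathcal P(S)^*,\]
where $S$ runs over the simple $kHc$-modules. Each $M\otimes_{kH}S$ is a uniserial module, obtained by going around a vertex $w(S)$ of the Brauer tree starting from an edge $e(S)$. The vertices $w(S)$ form one class of the bipartition of the tree. Let $v$ be the exceptional vertex, or any vertex if the exceptional multiplicity is $1$. Let $N$ be the sum of those summands for which $w(S)$ is the end of $e(S)$ nearer to $v$. Then $N\to M$ is a splendid Rickard equivalence. The group $\calA(G,b)_P$ fixes $M$, so it acts on the tree preserving both classes of the bipartition. It therefore fixes a vertex, and it fixes the exceptional vertex if there is one. Choosing $v$ to be fixed, we see that $N$ is fixed, and the previous paragraph applies.

Let $P$ be a Klein four group. For the principal block $B_0$ of $kA_5$, Rickard's complex \cite[\S3]{R96} has the form $N\to M$, where $M$ is $B_0$ as a $(kA_5,kA_4)$-bimodule and $N$ consists of the summands of $\mathcal P(M)$ indexed by the two nontrivial simple $kA_4$-modules. Both terms are fixed, so $B_0$ has a stable frame. In general, by \cite{CEKL11}, $kGb$ is Morita equivalent via a $p$-permutation bimodule to $kP$, $kA_4$ or $B_0$. In the first two cases $b$ is inertial. In the third, the hypothesis of Lemma \ref{lem:lift}(b) holds, because every $p$-permutation Morita self-equivalence of $B_0$ comes from an automorphism of $A_5$. Indeed, such a self-equivalence fixes the trivial module, as the Cartan matrix shows. Its bimodule is thus the Scott module with vertex $\Delta_\alpha$ for some $\alpha\in\Aut(P)$, and every $\alpha$ is induced by an element of $S_5$.
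\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ is $p$-solvable, then the hypothesis of Theorem \ref{thm:reduction} is vacuous, and (a) follows. In this case the proof of that theorem already ends in the first paragraph of Step 4, before the Schreier conjecture is used. Part (b) follows from Proposition \ref{prop:inertial} and Corollary \ref{cor:rings}. In case (c), every nonabelian simple section of $G$ is a section of a composition factor, and so has cyclic or Klein four Sylow $p$-subgroups. The result follows from Proposition \ref{prop:base} and Theorem \ref{thm:reduction}.
\end{proof}

\end{document}
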